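# Back Reaction and Semiclassical Approximation in de Sitter Quantum Cosmology: the Exact Large-Volume Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flat FRW model with $\Lambda=3H^2>0$ and a homogeneous scalar field of mass $m>0$ is studied without expanding in the gravitational constant. We determine the large-volume behaviour of all expanding solutions of the Wheeler–DeWitt equation. For $m^2>27H^2/16$ each of them approaches a Schrödinger solution on de Sitter space. For $m^2\le 27H^2/16$ an explicit non-Gaussian phase appears, and no classical background, however it is corrected for back reaction, reproduces the solution.

The limiting probability distribution of the back reaction on the expansion rate is calculated for every mass. The expectation value of the energy-momentum tensor gives its mean. The Wigner function of the scale factor reproduces it if and only if $m^2<2H^2$. For $m^2>2H^2$ the Wigner function tends to an Airy function that is independent of the state.

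## 1. Introduction

To lowest order in the gravitational constant $G$, the Wheeler–DeWitt equation describes quantized matter on a classical metric [2]. The influence of the matter on this metric can be defined by the expectation value of the energy-momentum tensor, or by the peaks of Wigner's function [3]. Wissowski and Kastrup [1] evaluated both definitions to order $G$ for special states of a massive field in de Sitter space and found that they disagree in general. Which of them describes the exact solutions was left open.

Higher orders in $G$ [4], self-consistent classical–quantum systems [5] and adiabatic schemes [6] have also been studied. The Wigner function of a WKB state is known to have an Airy profile [7,8]. At large volume, formal solutions consist of a local Hamilton–Jacobi phase [9] times a function of the rescaled fields [10,11], and it is argued in [11] that these solutions are complete. To our knowledge neither this completeness nor the late-time validity of either definition of back reaction has been proved, even for the model of [1].

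We treat this model at finite $G$, for all masses and all expanding states, with three aims:

a) To prove that the exact solutions correspond unitarily to Schrödinger solutions, up to an explicit phase which is absent precisely for $m^2>27H^2/16$ (Theorem 1).

b) To show that at and below this threshold every classical background fails (Theorem 2).

c) To calculate the probability distribution of the back reaction and to test both definitions against it (Theorems 3 and 4).

Section 2 introduces the model, section 3 gives the asymptotic solutions, and section 4 deals with the back reaction. We use the method of propagation estimates from many-body scattering [12]. Resonances like those of section 3.5 occur in scattering by potentials homogeneous of degree zero [13]. Spatial curvature and inhomogeneous modes are not treated.

## 2. Semiclassical Quantum Gravity

### 2.1 The model

With $V=a^3$ and $P_V=-\dot a/(4\pi Ga)$, the Hamiltonian constraint is

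$$-6\pi G\,VP_V^2+\frac{3H^2V}{8\pi G}+H_M=0,\qquad H_M=\frac{P_\phi^2}{2V}+\frac{Vm^2\phi^2}{2}.$$

We introduce

$$v=\frac{HV}{4\pi G\hbar},\quad \tau=\ln v,\quad x=\sqrt{12\pi G}\,\phi,\quad p=-i\partial_x,\quad \eta=\frac pv,\quad \mu=\frac m{3H}.$$

The Wheeler–DeWitt equation for $\Psi(v)\in L^2(\mathbb R,dx)$ becomes

$$\partial_v^2\Psi+(\Omega^2+cv^{-2})\Psi=0,\qquad \Omega=\sqrt{1+2K},\qquad K=\tfrac12(\eta^2+\mu^2x^2).\tag{1}$$

The real constant $c$ is arbitrary. It covers the power-law factor orderings, after $\Psi$ is multiplied by a power of $v$. The operator $2K$ is the ratio of the matter energy density to the vacuum energy density.

The semiclassical approximation is $\Psi\approx e^{-iv}f$ with

$$i\partial_vf=Kf.\tag{2}$$

This is $i\hbar\partial_tf=H_Mf$ on the background $v\propto e^{3Ht}$.

For $\mu<1/2$ let $s\in(0,1/2)$ solve $s(1-s)=\mu^2$, and for $\mu\ge1/2$ put $s=1/2$. Then

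$$s=\tfrac14\iff m^2=\tfrac{27}{16}H^2,\qquad s=\tfrac13\iff m^2=2H^2,\qquad s=\tfrac12\iff m^2\ge\tfrac94H^2.$$

Limits refer to $v\to\infty$. For vectors and operators, $O(\cdot)$ and $o(\cdot)$ refer to the norm. Schwartz space is denoted by $\mathcal S$.

### 2.2 The Schrödinger particle

Equation (2) was solved in [1]. We need its solutions in the following form, which can be checked by substitution.

For $s<1/2$,

$$f(v,x)=v^{s/2}e^{-ivsx^2/2}g_v(v^sx),\qquad g_v=\exp\Big(\frac{iv^{2s-1}p^2}{2-4s}\Big)g.\tag{3}$$

Thus $g_v\to g$. We call $g\in L^2$ the profile of $f$ and write $\xi=v^sx$.

For $s=1/2$ put $y=\sqrt v\,x$ and $\nu^2=\mu^2-1/4$. Then

$$f(v,x)=v^{1/4}\big(e^{-i\tau Q}f(1)\big)(y),\qquad Q=\tfrac12\big[(p_y+y/2)^2+\nu^2y^2\big].\tag{4}$$

In this representation $vK$ is the oscillator $Q_0=\frac12(p_y^2+\mu^2y^2)$. For $f(1)\in\mathcal S$ it follows that

$$\|xf\|+\|\eta f\|=O(\tau v^{-1/2}),\qquad\|Kf\|=O(\tau^2/v).\tag{5}$$

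### 2.3 Expanding solutions

The two branches of (1) are separated by one step of the usual adiabatic diagonalization. Let $S=\Omega^{1/2}$ and

$$b_\pm=\tfrac12(S\Psi\pm iS^{-1}\Psi').$$

We consider all solutions with $b_\pm\in L^2$. The conserved Klein–Gordon form is $\|b_+\|^2-\|b_-\|^2$, and (1) reads

$$b_\pm'=\mp i\Omega b_\pm+Cb_\pm+Tb_\mp\mp\frac{ic}{2v^2}\Omega^{-1}(b_++b_-),$$

where $C=\frac12(S'S^{-1}-S^{-1}S')$ and $T=\frac12(S'S^{-1}+S^{-1}S')$.

The eigenfunctions $e_j(v)$ of $\Omega$ are Hermite functions, with eigenvalues $\omega_j=\sqrt{1+\mu(2j+1)/v}$. They satisfy $e_j'=Be_j/v$ with $B=(A^2-A^{\dagger2})/4$, where $A$ is the annihilation operator. In this basis the only nonzero entries of $T$ and $C$ are

$$T_{jj}=\tfrac12\partial_v\ln\omega_j,\qquad T_{jl}=\frac{B_{jl}}v\sinh\ell_{jl},\qquad C_{jl}=\frac{B_{jl}}v(1-\cosh\ell_{jl}),$$

where $|j-l|=2$ and $\ell_{jl}=\frac12\ln(\omega_l/\omega_j)$.

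For $v\ge1$ and $k+k'\ge1$ we have $\partial_j^k(v\partial_v)^{k'}\ln\omega_j=O((j+v)^{-k})$. The entries of $B$ are $O(j+1)$, with bounded differences along each diagonal. Hence $T=O(v^{-1})$ and $C=O(v^{-2})$.

Define $Y_{jl}=T_{jl}/(\omega_j+\omega_l)$, so that $\Omega Y+Y\Omega=T$. The entries of $Y$ are $O(v^{-1})$, their $v$-derivatives are $O(v^{-2})$, and their differences along a diagonal are $O(v^{-1}(j+v)^{-1})$. Each entry of $[B,Y]$ is a finite sum of products of an entry of one matrix with a difference of the other. Therefore $[B,Y]=O(v^{-1})$. The derivative of the operator $Y$ has the matrix $\partial_vY+[B,Y]/v$, which is $O(v^{-2})$.

Consequently $\tilde b_\pm=b_\pm\pm iYb_\mp$ obey, for large $v$,

$$\tilde b_\pm'=\mp i\Omega\tilde b_\pm+O(v^{-2})(\tilde b_+,\tilde b_-).$$

The operator $\Omega(v)$ has the fixed domain $\Sigma=\{u\in L^2:xu,pu\in L^2\}$ and is continuously differentiable as a map $\Sigma\to L^2$. So $\mp i\Omega$ generate unitary propagators preserving $\Sigma$ [15, Thm. X.70].

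The remainder is integrable, so its Dyson series converges up to $v=\infty$. Solutions of (1) therefore correspond bijectively to pairs of solutions of $i\psi_\pm'=\pm\Omega\psi_\pm$, with $b_\pm=\psi_\pm+O(v^{-1})$.

We call $\Psi$ *expanding* if $\psi_-=0$. The contracting solutions are the complex conjugates of these. For an expanding solution

$$\Psi=\Omega^{-1/2}\psi+O(v^{-1}),\qquad i\partial_v\psi=\Omega\psi,\tag{6}$$

and its Klein–Gordon norm is $\|\psi\|$. We normalize it to 1.

## 3. Solutions at Large Volume

### 3.1 Weyl calculus

Let $\mathrm{Op}_\varepsilon$ be Weyl quantization with Planck constant $\varepsilon\le1$. We write $\mathrm{Op}(a)=\mathrm{Op}_{1/v}(a)$ for the quantization of $a(x,\eta)$. Let $\mathcal B_k$ be the class of smooth symbols whose derivatives of order $\ge k$ are bounded, and let $\{a,b\}=a_\eta b_x-a_xb_\eta$.

We use the following standard facts [14, ch. 4]. The constants depend on finitely many bounds on the derivatives.

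- **(W1)** $\mathrm{Op}_\varepsilon(a)=O(1)$ for $a\in\mathcal B_0$. For $a,b\in\mathcal B_1$, $\mathrm{Op}_\varepsilon(a)\mathrm{Op}_\varepsilon(b)=\mathrm{Op}_\varepsilon(ab)+O(\varepsilon)$.
- **(W2)** For $a,b\in\mathcal B_2$, this product equals $\mathrm{Op}_\varepsilon(ab+\frac\varepsilon{2i}\{a,b\})+O(\varepsilon^2)$, and $\frac i\varepsilon[\mathrm{Op}_\varepsilon(a),\mathrm{Op}_\varepsilon(b)]=\mathrm{Op}_\varepsilon(\{a,b\})+O(\varepsilon^2)$.
- **(W3)** If $0\le a\in\mathcal B_2$, then $\mathrm{Op}_\varepsilon(a)\ge-O(\varepsilon)$. Indeed the anti-Wick operator is positive and differs from $\mathrm{Op}_\varepsilon(a)$ by $O(\varepsilon)$.
- **(W4)** If $a\in C_c^\infty$, and $b$ vanishes near its support and grows with all derivatives at most like a fixed power, then the products of the two operators are $O(\varepsilon^\infty)$.
- **(W5)** Linear symplectic changes of variables are unitarily implemented.

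Let $\omega=\sqrt{1+\eta^2+\mu^2x^2}\in\mathcal B_1$. By (W2) and (W3), $\mathrm{Op}(\omega)^2=\Omega^2+O(v^{-2})$ and $\mathrm{Op}(\omega)\ge1/2$ for large $v$. For self-adjoint $A_1,A_2\ge1/2$, the resolvent formula for the square root gives $\|A_1-A_2\|\le\|A_1^2-A_2^2\|$. Hence

$$\Omega=\mathrm{Op}(\omega)+O(v^{-2}).\tag{7}$$

For real $W(x)$ with $W'\in C_c^\infty$ and $b\in\mathcal B_1$ we also have

$$e^{ivW}\mathrm{Op}(b)e^{-ivW}=\mathrm{Op}\big(b(x,\eta-W')\big)+O(v^{-2}).\tag{8}$$

To see this, differentiate $e^{-itvW}\mathrm{Op}(b(x,\eta-tW'))e^{itvW}$ in $t\in[0,1]$ and use (W2).

With a real symbol $h$ we associate the vector field

$$X_h:\qquad\frac{dx}{d\tau}=\partial_\eta h,\qquad\frac{d\eta}{d\tau}=-\partial_xh-\eta.$$

The friction term comes from the explicit $v$ in $\eta=p/v$.

### 3.2 Approach to de Sitter space

A family of unit vectors $u(v)$ is called *concentrated* if $\langle u,\mathrm{Op}(a)u\rangle\to a(0)$ for all $a\in C_c^\infty(\mathbb R^2)$. By (W1) this is equivalent to $\mathrm{Op}(a)u-a(0)u\to0$. A sufficient condition is $\|xu\|+\|\eta u\|\to0$, as one sees by writing $a-a(0)=a_1x+a_2\eta$.

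We show that every $\psi$ in (6) is concentrated. By density we may take $\psi\in\Sigma$. Since $K$ decreases with $v$ and the square root is operator monotone, $\Omega'\le0$. Thus $\langle\psi,\Omega\psi\rangle$ is bounded by some constant $E_0$.

Along the flow $\Phi_t$ of $X_\omega$ we have $d\omega^2/d\tau=-2\eta^2$. The flow is complete, and the origin is its only orbit inside $\{\eta=0\}$. By LaSalle's principle the origin attracts every compact set uniformly.

Let $a\in C_c^\infty$ be real and let $\epsilon>0$. For sufficiently large $t$,

$$|a\circ\Phi_t-a(0)|\le\epsilon\,\omega\quad\text{on }\mathbb R^2.$$

This follows from boundedness of $a$ where $\omega$ is large, and from attraction on the remaining compact set.

Fix such a $t$. By (7) and (W2), the expectation value of $\mathrm{Op}(a\circ\Phi_{\tau_1+t-\tau})$ has $\tau$-derivative $O(v^{-1})$ on $[\tau_1,\tau_1+t]$. With (W3) we obtain, as $\tau_1\to\infty$,

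$$\big|\langle\mathrm{Op}(a)\rangle_{\tau_1+t}-a(0)\big|=\big|\langle\mathrm{Op}(a\circ\Phi_t)\rangle_{\tau_1}-a(0)\big|+o(1)\le\epsilon E_0+o(1).$$

So $\psi$ is concentrated.

If $a(0)=1$, then $\mathrm{Op}(a)\psi-\psi\to0$ and

$$(\Omega-1)\mathrm{Op}(a)\psi=\mathrm{Op}((\omega-1)a)\psi+o(1)\to0.$$

Since $|\Omega^{-1/2}-1|\le\min(1,\Omega-1)$, eq. (6) yields

$$\Psi-\psi\to0.\tag{9}$$

### 3.3 Comparison of two evolutions

Consider two unitary evolutions $\varphi_j(v)=U_j(v)\varphi_j(1)$, $j=0,1$, with

$$i\partial_v\varphi_j=\big(\mathrm{Op}(h_j)+O(v^{-2})\big)\varphi_j.$$

The real symbols $h_j$ do not depend on $v$, $h_1\in\mathcal B_1$, and $h_0$ is a polynomial. In our applications $U_1$ preserves $\Sigma$ and $U_0$ preserves $\mathcal S$. We differentiate on these spaces and extend by density. We assume that all normalized solutions of both equations are concentrated.

For each large $v_1$, let real $2\times2$ matrices $M(v)$, $v\ge v_1$, be given. We require that $\det M>0$, that $M^{-1}$ is uniformly bounded, and that $M(v_1)$ is independent of $v_1$. Put

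$$z=M\binom x\eta,\qquad\varepsilon=\frac{\det M}v,\qquad\tilde h_j(z)=\det M\;h_j(M^{-1}z).$$

Let $Z_j=dz/d\tau$ along $X_{h_j}$, including the derivative of $M$. Suppose that for some $\alpha\in(0,1]$ and $\gamma>0$ the following conditions hold on $|z|\le3$.

**(i)** $\varepsilon=O(v^{-\alpha})$. The functions $Z_j$ and $\tilde h_j$ are bounded with all $z$-derivatives, and $z\cdot Z_j\le-\gamma$ for $1\le|z|\le2$. All constants are independent of $v_1$.

**(ii)** $v\,(h_1-h_0)(M^{-1}z)=O(v^{-\alpha})$ with all $z$-derivatives. Here the constants may depend on $v_1$.

We claim that $U_0^{-1}U_1$ then converges strongly to a unitary operator.

Choose a radial function $\chi$ with $\chi=1$ for $|z|\le1$, $\chi=0$ for $|z|\ge2$, and $\nabla\chi=-\rho^2z$ with $\rho\ge0$ smooth. Define

$$J=\mathrm{Op}(\chi(z)),\qquad\Gamma_j=\mathrm{Op}\big(\rho\sqrt{-z\cdot Z_j}\,\big).$$

By (W5) we can calculate in the variables $z$ with Planck constant $\varepsilon$. There $v\,\mathrm{Op}(h_j)$ becomes $\varepsilon^{-1}\mathrm{Op}_\varepsilon(\tilde h_j)$.

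Split $\tilde h_j$ into a part supported in $|z|\le3$ and a part vanishing for $|z|\le5/2$. The symbol bounds of the second part grow at most like $v$. By (W4) its products with $J$ are $O(v\varepsilon^\infty)$, and hence negligible. Applying (W2) and (W1) to the first part gives

$$v\big(\partial_vJ+i[\mathrm{Op}(h_j),J]\big)=\mathrm{Op}(Z_j\cdot\nabla\chi)+O(v^{-\alpha})=\Gamma_j^2+O(v^{-\alpha}).$$

For normalized solutions this means

$$\frac d{d\tau}\langle\varphi_j,J\varphi_j\rangle=\|\Gamma_j\varphi_j\|^2+O(v^{-\alpha}),\tag{10}$$

uniformly in $v_1$.

Equation (10) has two consequences. First, $J$ is bounded, so

$$\int_{\ln v_1}^\infty\|\Gamma_j\varphi_j\|^2d\tau\le\text{const}\tag{11}$$

for all normalized solutions. Second, $(1-J)^2\le1-J+O(\varepsilon)$ by (W1) and (W3), so

$$\limsup_{v\to\infty}\|(1-J)\varphi_j\|^2\le1-\langle\varphi_j,J\varphi_j\rangle\big|_{v=v_1}+O(v_1^{-\alpha}).\tag{12}$$

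The symbol of $J(v_1)$ is independent of $v_1$. By concentration, the right side of (12) tends to zero as $v_1\to\infty$.

Now fix $v_1$. Condition (ii) gives $v\,\mathrm{Op}(h_0-h_1)J=O(v^{-\alpha})$. It also gives $\Gamma_1-\Gamma_0=O(v^{-\alpha})$, because $Z_1-Z_0$ is the Hamiltonian vector field of $\tilde h_1-\tilde h_0$. Therefore

$$\frac d{d\tau}\langle\varphi_0,J\varphi_1\rangle=\langle\Gamma_0\varphi_0,\Gamma_1\varphi_1\rangle+O(v^{-\alpha}).$$

We integrate from $v'$ to $v''>v'$, use (11), and take the supremum over normalized $\varphi_0$. This yields

$$\Big\|\,U_0^{-1}J\varphi_1\big|_{v'}^{v''}\Big\|\le\text{const}\,\Big(\int_{\ln v'}^\infty\|\Gamma_1\varphi_1\|^2d\tau\Big)^{1/2}+O(v'^{-\alpha}).$$

So $U_0^{-1}J\varphi_1$ converges for each $v_1$. By (12), $U_0^{-1}\varphi_1$ converges too.

The same argument applies with 0 and 1 exchanged. The two strong limits are mutually inverse isometries, which proves the claim.

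### 3.4 The case $m^2\ge9H^2/4$

Take $\varphi_1=e^{iv}\psi$ with $h_1=\omega-1$, and $\varphi_0=f$ with $h_0=\frac12(\eta^2+\mu^2x^2)$. Both are concentrated, by section 3.2 and by (5).

The field $X_{h_0}$ is linear, and the eigenvalues of its matrix $L$ have real part $-1/2$. Hence there is a matrix $M_0$ of determinant 1 with $z\cdot M_0LM_0^{-1}z\le-\frac25|z|^2$. Put

$$M=R\,(v/v_1)^{1/3}M_0.$$

Then $\varepsilon\le R^2v^{-1/3}$. Since $h_1-h_0$ vanishes to fourth order at the origin,

$$Z_j=(\tfrac13+M_0LM_0^{-1})z+O(R^{-2}),\qquad v(h_1-h_0)=O(v^{-1/3}).$$

Conditions (i) and (ii) hold for a fixed large $R$. So $e^{iv}\psi-f\to0$ defines a unitary correspondence between $\psi$ and $f$.

### 3.5 The case $m^2<9H^2/4$

Let $n\ge2$ be the smallest integer with $2ns\ge1$. We solve the Hamilton–Jacobi equation $W^2-W'^2=1+\mu^2x^2$ up to $O(x^{2n})$ by

$$W=1+\sum_{j=1}^{n-1}w_jx^{2j}.$$

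Comparing coefficients gives $w_1=s/2$ and, for $2\le j<n$,

$$w_j=\frac{r_j}{2(1-2js)},\qquad r_j=\sum_{k=2}^{j-1}4k(j+1-k)w_kw_{j+1-k}-\sum_{k=1}^{j-1}w_kw_{j-k}.\tag{13}$$

The same formula defines $r_n$. We put $\kappa=r_n/2$ if $2ns=1$, and $\kappa=0$ otherwise.

Modify $W$ outside a neighbourhood of $x=0$ so that $W'\in C_c^\infty$, and set $\varphi_1=e^{ivW}\psi$. By (7) and (8), $\varphi_1$ is concentrated and evolves with $h_1=\omega(x,\eta-W')-W$. Near the origin

$$h_1=-sx\eta+\tfrac12r_nx^{2n}+x^{2n+2}a_0+x^3\eta\,a_1+\eta^2a_2,\tag{14}$$

with smooth functions $a_i$.

We compare this with $h_0=-sx\eta+\kappa x^{2n}$, whose solutions are

$$\varphi_0=v^{s/2}e^{-i\kappa\tau\xi^{2n}}g(\xi).$$

They are concentrated, since $\|x\varphi_0\|=O(v^{-s})$ and $\|\eta\varphi_0\|=O(\tau v^{s-1})$ for $g\in C_c^\infty$.

For $0<\theta<1$ take $M=\mathrm{diag}(\lambda_1,\lambda_2)$ with

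$$\lambda_1=R\,(v/v_1)^{\theta s},\qquad\lambda_2=R^2(v/v_1)^{\theta(1-s)}.$$

Then $\varepsilon\le R^3v^{\theta-1}$. For both symbols we find on $|z|\le3$

$$\frac{dz_1}{d\tau}=-(1-\theta)s\,z_1+O\big(\lambda_1^{-2}+\lambda_1/\lambda_2\big),$$

$$\frac{dz_2}{d\tau}=-(1-\theta)(1-s)z_2+O\big(\lambda_2\lambda_1^{1-2n}+\lambda_1^{-2}+\lambda_2^{-1}\big).$$

All remainders and their $z$-derivatives are $O(R^{-1})$, because $s<1-s$, $2ns\ge1$ and $n\ge2$. The same estimates give $\tilde h_j=-sz_1z_2+O(R^{-1})$. Thus (i) holds if $R$ is large, depending on $\theta$.

Let $n'=n+1$ if $2ns=1$, and $n'=n$ otherwise. Then $2n's>1$, and (14) gives

$$v(h_1-h_0)=O\big(v^{1-2n's\theta}+v^{1-(1+2s)\theta}+v^{1-2(1-s)\theta}\big)$$

with all $z$-derivatives. The three exponents are negative for $\theta$ close to 1, so (ii) holds.

Hence $\varphi_1-\varphi_0\to0$ defines a unitary correspondence between $\psi$ and $g$. The modification of $W$ is immaterial, since $\varphi_0$ concentrates at $x=0$. Combining this with (3), (9) and section 3.4, we have proved:

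**Theorem 1.** *For every $m>0$ and every real $c$ there is a unitary map $\Psi\mapsto f$ from the expanding solutions of (1) onto the solutions of (2) such that*

$$\big\|\Psi(v)-e^{-iv-i\Theta(v,x)}f(v)\big\|\to0,\tag{15}$$

*where*

$$\begin{aligned}
m^2>\tfrac{27}{16}H^2:&\quad\Theta=0,\\
m^2=\tfrac{27}{16}H^2:&\quad\Theta=-\tfrac1{128}\,v\ln v\;x^4,\\
m^2<\tfrac{27}{16}H^2:&\quad\Theta=v\sum_{j=2}^{n-1}w_jx^{2j}+\kappa\,v\ln v\;x^{2n},\qquad w_2=-\frac{s^2}{8(1-4s)}.
\end{aligned}$$

Since $vx^4=36\pi GHa^3\phi^4/\hbar$, the leading term of $\Theta$ is formally of first order in $G$. For $s<1/4$, however, it grows like $v^{1-4s}$ on the state.

### 3.6 Anisotropic models

In the Bianchi-I model, with or without rotational symmetry, the anisotropy momenta are conserved. They only add a nonnegative constant to $c$ in (1). Theorem 1 and the results below therefore hold for each fixed value of these momenta.

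## 4. Back Reaction

### 4.1 Using a classical metric

Both definitions in [1], and the self-consistent systems of [5], lead to a corrected classical metric. On any homogeneous classical metric $H_M$ is quadratic in $\phi$ and $P_\phi$. The Schrödinger propagator then belongs to the metaplectic group $\mathrm{Mp}$, in which we include constant phases.

Let $s\le1/4$, and let $\mathcal G$ be the set of normalized Gaussians $\exp(-c_2x^2+c_1x+c_0)$ with complex coefficients. This set is invariant under $\mathrm{Mp}$, and its span is dense. We show that

$$\sup_{u\in\mathcal G}|\langle u,\Psi(v)\rangle|\to0.\tag{16}$$

The dilation and the quadratic phase in (3) preserve $\mathcal G$. By (15) and density it suffices to estimate

$$I=\int\bar u\,e^{-i\Theta}g\,d\xi,\qquad g\in C_c^\infty(\mathbb R\setminus\{0\}).$$

As a function of $\xi$,

$$\Theta=\sum_{j=2}^{n-1}w_jv^{1-2js}\xi^{2j}+\kappa\tau\xi^{2n}.\tag{17}$$

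The quartic term is nonzero and dominates. On two compact intervals which cover the support of $g$ and avoid 0, we therefore have $|\partial_\xi^3\Theta|\ge\text{const}\cdot N_v$ for large $v$. Here $N_v=v^{1-4s}$ for $s<1/4$, and $N_v=\ln v$ for $s=1/4$. The phase of $u$ is quadratic and does not change the third derivative.

Van der Corput's lemma [16, ch. VIII] bounds an oscillatory integral over an interval, whose phase has third derivative at least $N$ in modulus, by a constant times $N^{-1/3}$ times the supremum plus the total variation of the amplitude. If $|u|$ has width $d$, this gives $I=O(N_v^{-1/3}d^{-1/2})$. The $L^1$ norm of $u$ gives $I=O(d^{1/2})$. The geometric mean of the two bounds is $O(N_v^{-1/6})$, uniformly in $u$, which proves (16).

Approximating an arbitrary initial state by a finite combination of Gaussians, we obtain:

**Theorem 2.** *Let $0<m^2\le27H^2/16$. For every expanding solution $\Psi$ and every $f_0\in L^2$,*

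$$\sup_{U\in\mathrm{Mp}}|\langle Uf_0,\Psi(v)\rangle|\to0.$$

*Thus $\Psi$ becomes orthogonal to every Schrödinger solution on every homogeneous classical metric, for any identification of $v$ with the time of that metric.*

Above the threshold, Theorem 1 shows that the unperturbed de Sitter metric already suffices. The value $27H^2/16$ is therefore sharp.

### 4.2 Using the energy-momentum tensor

The classical constraint reads $\dot a/a=H\sqrt{1+2K}$. The relative back reaction on the expansion rate is thus the operator

$$\delta=\Omega-1=\frac{2K}{1+\Omega}.$$

Including the term $cv^{-2}$ would change it only by $O(v^{-2})$. To first order, the expectation value method replaces $\delta$ by the number $\langle f,Kf\rangle$. We calculate instead its spectral distribution in the exact state $\Psi(v)$.

We use the fact that strong convergence of self-adjoint operators on a common core implies weak convergence of their spectral measures [15, Thms. VIII.20 and VIII.25]. Since $\delta/K\to1$ as $K\to0$, it is enough to treat $K$.

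For $s<1/2$, conjugate with the unitary operator $g\mapsto v^{s/2}e^{-ivsx^2/2-i\Theta}g(v^sx)$. Then

$$v^sx\mapsto\xi,\qquad v^s\eta\mapsto-s\xi+v^{2s-1}(p_\xi-\partial_\xi\Theta).$$

By (17) the coefficients of the last term tend to zero. Hence $v^{2s}K\to\frac12(s^2+\mu^2)\xi^2=\frac s2\xi^2$ on $C_c^\infty$.

For $\mu=1/2$ we have $Q=\Pi^2/2$ with $\Pi=p_y+y/2$. The Heisenberg operators are $y(\tau)=y+\tau\Pi$ and $p_y(\tau)=\Pi-y(\tau)/2$. Hence $Q_0(\tau)/\tau^2\to\Pi^2/4$ on $\mathcal S$.

For $\mu>1/2$, $Q$ is an oscillator of frequency $\nu$, and $e^{-i\pi Q/\nu}$ is the parity operator up to a phase. The eigenfunctions $e_j(1)$ of $Q_0$ have definite parity. So

$$P_j(\tau)=|\langle e_j(1),e^{-i\tau Q}f(1)\rangle|^2$$

has period $\pi/\nu$. Together with (15) this gives:

**Theorem 3.** *Let $\Psi$ be a normalized expanding solution and $f$ its image in Theorem 1.*

- *For $m^2<9H^2/4$, $v^{2s}\delta$ converges in distribution to $s\xi^2/2$, where $\xi$ has the density $|g(\xi)|^2$.*
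- *For $m^2=9H^2/4$, $v\delta/(\ln v)^2$ converges in distribution to $\Pi^2/4$ in the state $f(1)$.*
- *For $m^2>9H^2/4$, the $j$-th eigenvalue of $v\delta$ tends to $\mu(j+\frac12)$. Its probability is $P_j(\ln v)+o(1)$, with an error that tends to zero in $\ell^1$.*

For $f(1)\in\mathcal S$, the same calculation shows that the rescaled value of $\langle f,Kf\rangle$ approaches the mean of these distributions. In this sense the expectation value method is correct for all masses. We make no claim about convergence of moments in the exact state.

For $m^2\le9H^2/4$ the limiting distribution has no atoms. So there is no state in which the rescaled back reaction becomes a definite number.

As an example, the ground states of [1] have a centred Gaussian profile when $s<1/2$. If $|g|^2$ has variance $\sigma^2$, the limit of $v^{2s}\delta$ has the density

$$(\pi s\sigma^2w)^{-1/2}e^{-w/(s\sigma^2)},\qquad w>0.\tag{18}$$

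Its mean is $s\sigma^2/2$, and its standard deviation is $\sqrt2$ times the mean.

### 4.3 Wigner's function

Let $q=v^{1/3}\propto a$, and let $P$ be the conjugate momentum. Integrating the exact Wigner function over the matter variables leaves a function $F(q,P)$ determined by

$$\int dP\,F\,e^{iPu}=\langle\Psi(q-u/2),\Psi(q+u/2)\rangle.$$

The back reaction is read off from $P=-3q^2(1+\delta)$. Its characteristic function with respect to $F$ is

$$\hat F_v(k)=\int dP\,F\,e^{-ik\delta}=e^{ik}\langle\Psi(v_-),\Psi(v_+)\rangle,\qquad v_\pm=\Big(q\pm\frac k{6q^2}\Big)^3.$$

We have exactly $v_+-v_-=k+k^3/(108v^2)$. With $\tilde\Psi=e^{iv}\Psi$ it follows that

$$\hat F_v(k)=e^{-ik^3/(108v^2)}\,\langle\tilde\Psi(v_-),\tilde\Psi(v_+)\rangle.\tag{19}$$

Put $\beta=\min(2s,2/3)$ and $k=tv^\beta$, with $t$ in a bounded set. Then $v_\pm/v\to1$ and $v_+-v_-=v^\beta(t+o(1))$. Only large volumes enter, and multiplying $\Psi$ by a power of $v$ does not affect the normalized limit.

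For $s<1/2$ we insert (15) and (3) into (19). The dilations by $(v_\pm/v)^s$ tend strongly to the identity. At fixed $\xi=v^sx$, the phases $vsx^2/2+\Theta$ at $v_+$ and $v_-$ differ by

$$(v_+-v_-)\big(\tfrac s2x^2+O(\tau x^4)\big)=v^{\beta-2s}\big(\tfrac12ts\xi^2+o(1)\big).$$

By dominated convergence, the scalar product in (19) tends to $\int|g|^2e^{-its\xi^2/2}d\xi$ for $s\le1/3$, and to 1 for $1/3<s<1/2$.

For $s=1/2$ and $f(1)\in\mathcal S$, eq. (5) gives $\|f(v_+)-f(v_-)\|=O(\tau^2v^{-1/3})$. By density the scalar product tends to 1 for all states. Thus we have:

**Theorem 4.** *For every normalized expanding solution, locally uniformly in $t$,*

$$\begin{aligned}
m^2<2H^2:&\quad\hat F_v(tv^{2s})\to\int|g|^2e^{-its\xi^2/2}\,d\xi,\\
m^2=2H^2:&\quad\hat F_v(tv^{2/3})\to e^{-it^3/108}\int|g|^2e^{-it\xi^2/6}\,d\xi,\\
m^2>2H^2:&\quad\hat F_v(tv^{2/3})\to e^{-it^3/108}.
\end{aligned}$$

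Consequently the rescaled Wigner function converges when it is integrated against any test function whose Fourier transform lies in $C_c^\infty$.

For $m^2<2H^2$ the limit is the true distribution of Theorem 3. For the ground state it is (18), whose only peak lies at $w=0$, while its mean is positive. The leading-order agreement of the two methods reported in [1] for light fields is therefore not shared by the limit of the exact Wigner function.

For $m^2>2H^2$ the limit is

$$36^{1/3}\,\mathrm{Ai}(-36^{1/3}w),\qquad w=v^{2/3}\delta.$$

It depends neither on the state nor on the mass. Its width $v^{-2/3}$ exceeds the true back reaction by an unbounded factor, and its main peak carries no information about the matter. For $m^2=2H^2$ the limit is the convolution of this Airy function with the true distribution.

The Airy profile comes from the first factor in (19), which is absent from the truncated Wigner function of [1]. It depends on the choice of gravitational variable. If $v$ is used instead of $a$, then $v_\pm=v\pm k/2$ and this factor disappears. The same proof with $\beta=2s$ then gives the distribution of Theorem 3 for all $m^2<9H^2/4$.

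## References

[1] H. Wissowski and H. A. Kastrup, arXiv:gr-qc/9703009.

[2] C. Kiefer, *The semiclassical approximation to quantum gravity*, arXiv:gr-qc/9312015.

[3] J. J. Halliwell, Phys. Rev. D 36 (1987) 3626; T. P. Singh and T. Padmanabhan, Ann. Phys. 196 (1989) 296.

[4] C. Kiefer and T. P. Singh, Phys. Rev. D 44 (1991) 1067; C. Kiefer and D. Wichmann, arXiv:1802.01422.

[5] V. Husain and S. Singh, arXiv:1811.03673; V. Husain and M. Muzammil, arXiv:2210.07458.

[6] S. Schander and T. Thiemann, *Backreaction in cosmology*, arXiv:2106.06043.

[7] M. V. Berry, Phil. Trans. R. Soc. A 287 (1977) 237; S. Habib, Phys. Rev. D 42 (1990) 2566; S. Habib and R. Laflamme, Phys. Rev. D 42 (1990) 4056.

[8] A. Y. Kamenshchik, A. Tronconi and G. Venturi, arXiv:2104.07480.

[9] D. S. Salopek and J. R. Bond, Phys. Rev. D 42 (1990) 3936; J. de Boer, E. Verlinde and H. Verlinde, JHEP 08 (2000) 003.

[10] G. L. Pimentel, JHEP 02 (2014) 124.

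[11] T. Chakraborty, J. Chakravarty, V. Godet, P. Paul and S. Raju, *The Hilbert space of de Sitter quantum gravity*, arXiv:2303.16315.

[12] I. M. Sigal and A. Soffer, Ann. Math. 126 (1987) 35; G. M. Graf, Commun. Math. Phys. 132 (1990) 73.

[13] I. Herbst and E. Skibsted, Commun. Partial Differential Equations 29 (2004) 547; A. Hassell, R. Melrose and A. Vasy, arXiv:math/0502398.

[14] M. Zworski, *Semiclassical Analysis*, AMS, 2012.

[15] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, vols. I and II, Academic Press.

[16] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
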